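\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\EP}{\mathrm{EP}}
\newcommand{\pt}{\partial}
\newcommand{\tw}{{\textstyle\bigwedge}}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caM}{\mathcal{M}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The Euler-Poincar\'e formula for weight modules]
{A short proof of the Euler-Poincar\'e formula for weight modules}
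\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B10, 17B56}

\begin{abstract}
Let $\frg$ be a complex reductive Lie algebra. Huang and Xiao proved that the
Euler-Poincar\'e pairing of two finitely generated weight modules with
finite-dimensional weight spaces equals the pairing of their spin indices, and
hence of their Dirac indices when the modules have infinitesimal characters.
Their proof rests on the classification of simple weight modules. We deduce the
theorem from the standard complex for $\Ext$ and Hilbert's basis theorem. We
also give a direct proof of their vanishing theorem for Dirac cohomology.
\end{abstract}

\maketitle

%
%
\section{Introduction}
%
%

Dirac operators entered representation theory with Parthasarathy's work on the
discrete series \cite{Par}. Their algebraic theory, Dirac cohomology, was
initiated by Vogan and developed by Huang and Pand\v{z}i\'c \cite{HP}. Kostant's
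cubic operator \cite{Ko} makes it available for a reductive Lie algebra $\frg$
with Cartan subalgebra $\frh$, and so for weight modules. The Euler
characteristic of Dirac cohomology is the spin index, which for a weight module
is its character multiplied by the Weyl denominator.

For Harish-Chandra modules in equal rank, Renard \cite{R} conjectured that the
pairing of two such indices is the alternating sum of the dimensions of the
$\Ext$ groups. His evidence was a formal count of dimensions in the standard
complex for $\Ext$. As he pointed out, the count is not a proof, since the terms
of the complex are in general infinite-dimensional. The conjecture was settled
through the work of Huang, Mili\v{c}i\'c and Sun \cite{HMS} and of Barbasch,
Pand\v{z}i\'c and Trapa \cite{BPT}, both of which reduce to standard modules.
The theorem for weight modules is due to Huang and Xiao
\cite[Theorem 6.1]{HX1}, and was published in \cite{HX2}. The proof in
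\cite{HX1} is an induction on the semisimple rank. It uses Fernando's theorem
\cite{F}, Mathieu's classification and twisting functors \cite{Mat}, the
self-duality of simple cuspidal modules, the Casselman-Osborne theorem and a
spectral sequence for parabolic induction.

Our purpose is to show that the formal count can be justified directly, so that
none of these tools is needed. A finitely generated weight module $M$ has a
filtration whose graded module is finitely generated over a polynomial ring. By
Hilbert's basis theorem, the Koszul complex of the graded module is exact in high
degrees. This allows us to replace the standard complex by a finite-dimensional
quotient, where dimensions can be counted. The same reasoning, with the symbol of
the Dirac operator in place of the Koszul differential, shows that the spin index
of $M$ is finite. The theorem follows in one line. We do not reduce to simple
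modules, and we do not need to know that $M$ has finite length.

The ingredients have earlier sources. The formal count appears in \cite{R} and in
the introduction of \cite{BPT}. Truncating a filtered complex where its Koszul
homology stops is the classical device of Spencer complexes in the theory of
differential equations \cite{Sp, Ka}. Mehdi, Pand\v{z}i\'c, Vogan and Zierau
\cite{MPVZ} studied the Dirac index of a Harish-Chandra module through its graded
module. The symbol is the analogue of the Dirac operator of a Cartan motion group
\cite{AS}, and the homotopy we apply to it is familiar from matrix
factorizations. What we add is the observation that these ideas suffice to prove
the theorem.

Section 2 fixes the notation. Section 3 reproves the other result of \cite{HX1},
the vanishing of Dirac cohomology for simple modules that are not of highest
weight. Section 4 computes the Euler-Poincar\'e pairing from characters, and
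Section 5 completes the proof of the main theorem, Theorem \ref{main}. That proof
uses neither Section 3 nor the Dirac operator itself.

%
%
\section{The Dirac operator and the spin index}
%
%

Throughout, $\frg$ is a complex reductive Lie algebra, $\frh$ is a Cartan
subalgebra and $\Delta$ is the set of roots. Fix a positive system $\Delta^+$,
with half sum $\rho$ and triangular decomposition
$\frg=\bar\frn\oplus\frh\oplus\frn$, and put $\frs=\frn\oplus\bar\frn$. Extend
the Killing form of $[\frg,\frg]$ to a nondegenerate invariant symmetric form
$(\ ,\ )$ on $\frg$, and choose root vectors $e_\alpha$ with
$(e_\alpha,e_{-\alpha})=1$.

A \emph{weight module}, or $(\frg,\frh)$-module, is a $\frg$-module that is the
direct sum of its weight spaces $M_\mu$, $\mu\in\frh^*$. A module over $\frg$ or
$\frh$ is \emph{admissible} if it is a direct sum of finite-dimensional weight
spaces. We write $\caM(\frg,\frh)$ for the category of finitely generated
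admissible weight modules.

\subsection{Dirac cohomology}
The spin module is the $\frh$-module $S=\tw\frn\otimes\bbC_{-\rho}$, with even
and odd parts $S^+$ and $S^-$. Let $\gamma(x)$ denote Clifford multiplication by
$x\in\frs$ on $S$: it is exterior multiplication for $x\in\frn$ and twice the
contraction for $x\in\bar\frn$. Thus $\gamma(e_\alpha)$ is odd and shifts weights
by $\alpha$, and
\begin{equation}\label{cliff}
\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=2(x,y).
\end{equation}
Whenever $\frs$ acts linearly on a vector space $V$, we have the odd operator
\[
\sigma=\sum_{\alpha\in\Delta}e_\alpha\otimes\gamma(e_{-\alpha})
\]
on $V\otimes S$. Writing $\gamma(x)$ also for $1\otimes\gamma(x)$, we obtain from
\eqref{cliff}
\begin{equation}\label{homotopy}
\sigma\gamma(x)+\gamma(x)\sigma=2x\otimes1\qquad(x\in\frs).
\end{equation}

For a weight module $M$, Kostant's Dirac operator $D=D(\frg,\frh)$ on
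$M\otimes S$ is
\[
D=\sigma+1\otimes c,\qquad
c=-\frac12\sum_{i<j<k}([z_i,z_j],z_k)\,\gamma(z_i)\gamma(z_j)\gamma(z_k),
\]
where $(z_i)$ is an orthonormal basis of $\frs$. Both $c$ and $D$ are odd and
preserve weights. The \emph{Dirac cohomology} of $M$ is
\[
H_D(M)=\Ker D/(\Ker D\cap\Imm D)=H_D^+(M)\oplus H_D^-(M).
\]
If $\Omega$ is the Casimir element of $\frg$, then by \cite[Theorem 2.16]{Ko}
\begin{equation}\label{square}
D^2=\Omega\otimes1+(\rho,\rho)-(\mu,\mu)\quad\mbox{on }(M\otimes S)_\mu.
\end{equation}
In particular, $D^2$ is a scalar on each weight space when $M$ has an
infinitesimal character.

\subsection{Characters and the spin index}
We identify virtual $\frh$-modules with formal sums $A=\sum_\mu a_\mu e^\mu$,
$a_\mu\in\bbZ$. An admissible $\frh$-module $V$ corresponds to its character
$\ch V=\sum_\mu(\dim V_\mu)e^\mu$. Call $A$ \emph{finite} if almost all $a_\mu$
vanish. The formal sums are a module over the ring of finite ones. For $A$ finite
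and $B=\sum_\mu b_\mu e^\mu$ arbitrary, put
\[
[A,B]_\frh=\sum_\mu a_\mu b_\mu.
\]
This is the biadditive extension of $\dim\Hom_\frh$. Set
\[
\delta=\ch S^+-\ch S^-=e^{-\rho}\prod_{\alpha\in\Delta^+}(1-e^\alpha),
\qquad
\bar\delta=e^{\rho}\prod_{\alpha\in\Delta^+}(1-e^{-\alpha}).
\]
Then
\begin{equation}\label{wedge}
\bar\delta\delta=\prod_{\alpha\in\Delta}(1-e^\alpha)=\sum_i(-1)^i\ch\tw^i\frs.
\end{equation}
Since $[e^{-\nu}A,B]_\frh=[A,e^\nu B]_\frh$ for every $\nu\in\frh^*$, we also
have
\begin{equation}\label{adjoint}
[\bar\delta A,B]_\frh=[A,\delta B]_\frh\qquad\mbox{for $A$ finite}.
\end{equation}
The \emph{spin index} of an admissible weight module $M$ is
\[
I(M)=\ch(M\otimes S^+)-\ch(M\otimes S^-)=\delta\ch M.
\]

We shall use the \emph{Euler principle}: if an admissible $\frh$-module
$X=X^+\oplus X^-$ has an odd $\frh$-endomorphism of square zero, with homology
$H^+\oplus H^-$, then $\ch X^+-\ch X^-=\ch H^+-\ch H^-$. This is the rank-nullity
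theorem in each weight space. The following consequence is well known; compare
\cite{R, BPT}.

\begin{lemma}\label{index}
If an admissible weight module $M$ has an infinitesimal character, then
$I(M)=\ch H_D^+(M)-\ch H_D^-(M)$.
\end{lemma}

\begin{proof}
By \eqref{square}, $D^2$ is a scalar on $(M\otimes S)_\mu$. If the scalar is
zero, apply the Euler principle to this weight space. Otherwise $D$ is an odd
automorphism of it, and the coefficient of $e^\mu$ is zero on both sides.
\end{proof}

%
%
\section{Dirac cohomology of simple weight modules}
%
%

In this section we prove the vanishing theorem. As in \cite{HX1}, a highest
weight module is understood relative to any Borel subalgebra containing $\frh$,
and the vanishing comes from a root vector that acts bijectively. We find such a
vector by an elementary argument that starts from a dichotomy used by Fernando
\cite{F}. A version of Cartan's homotopy formula then replaces the injective
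resolutions and the comparison with Lie algebra cohomology in \cite{HX1}.

\begin{lemma}\label{bij}
Let $M\in\caM(\frg,\frh)$ be simple and not a highest weight module. Then some
root vector acts bijectively on $M$.
\end{lemma}

\begin{proof}
Since $\operatorname{ad}e_\alpha$ is nilpotent, the vectors killed by a power of
$e_\alpha$ form a submodule. So $e_\alpha$ is either injective or locally
nilpotent on $M$. Let $\Sigma$ be the set of roots of the first kind. By Gordan's
alternative in the rational span of $\Delta$, either some linear form $\ell$ is
negative on all of $\Sigma$, or $\alpha_1+\dots+\alpha_k=0$ for some $k\geq1$ and
some $\alpha_j\in\Sigma$, not necessarily distinct.

In the first case, perturb $\ell$ so that it vanishes on no root. The $e_\alpha$
with $\ell(\alpha)>0$ are locally nilpotent, and they span the nilradical $\frn'$
of a Borel subalgebra. For a nonzero weight vector $v\in M$, the
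Poincar\'e-Birkhoff-Witt theorem shows that $U(\frn')v$ is finite-dimensional. It
therefore contains a nonzero weight vector killed by $\frn'$. Then $M$ is a
highest weight module, contrary to assumption.

So the second case holds. The product $e_{\alpha_1}\cdots e_{\alpha_k}$ is
injective and preserves the finite-dimensional weight spaces of $M$, so it is
surjective. Hence $e_{\alpha_1}$ is bijective.
\end{proof}

\begin{theorem}[Huang-Xiao]\label{vanish}
Let $M\in\caM(\frg,\frh)$ be simple and not a highest weight module. Then
$H_D(M)=0$.
\end{theorem}

\begin{proof}
Let $e_\alpha$ be bijective on $M$ and write $\gamma=\gamma(e_\alpha)$, so that
$\gamma^2=0$. By \eqref{homotopy},
\[
T:=D\gamma+\gamma D=2e_\alpha\otimes1+1\otimes(c\gamma+\gamma c).
\]
The operator $c\gamma+\gamma c$ shifts the finitely many weights of $S$ by
$\alpha$, so it is nilpotent. Thus $T$ is the sum of a bijective operator and a
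nilpotent one commuting with it. Hence $T$ is bijective.

Let $v\in\Ker D$ be nonzero of weight $\mu$. By Schur's lemma $M$ has an
infinitesimal character, so $D^2$ is a scalar on $(M\otimes S)_\mu$, and this
scalar must be zero. Write $v=Tw$ with $w$ of weight $\mu-\alpha$, and consider
\[
u=v-D\gamma w=\gamma Dw.
\]
The first expression gives $Du=0$, because $\gamma w$ has weight $\mu$. The
second gives $\gamma u=0$. Hence $Tu=0$, so $u=0$ and $v=D\gamma w\in\Imm D$.
\end{proof}

%
%
\section{Koszul complexes and higher Ext groups}
%
%

In this section we express the Euler-Poincar\'e pairing in terms of characters.
Fix $M\in\caM(\frg,\frh)$, and let $R$ be the symmetric algebra of $\frs$.

\subsection{The graded module}
Both finiteness statements that we need come from the following observation.

\begin{lemma}\label{noether}
Let $X$ be a finitely generated $R$-module and $\pt$ an $R$-linear endomorphism
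of $X$ with $\pt^2=0$. Suppose that each $x\in\frs$ acts on $X$ as
$\pt h_x+h_x\pt$ for some linear map $h_x$. Then $\Ker\pt/\Imm\pt$ is
finite-dimensional.
\end{lemma}

\begin{proof}
It is finitely generated over $R$ by Hilbert's basis theorem, and $\frs$ acts on
it by zero.
\end{proof}

Choose a finite-dimensional $\frh$-stable subspace $F_0$ generating $M$. Put
$F_{p+1}=F_p+\frs F_p$ for $p\geq0$, and $F_p=0$ for $p<0$. The spaces $F_p$ are
finite-dimensional and $\frh$-stable, and their union is $M$. Let
\[
E=\bigoplus_pE_p,\qquad E_p=F_p/F_{p-1}.
\]
Then $E\simeq M$ as $\frh$-modules. The elements of $\frs$ induce operators
$E_p\to E_{p+1}$, which commute because
$[\frs,\frs]F_p\subseteq\frg F_p\subseteq F_{p+1}$. So $E$ is a graded
$R$-module, generated by the finite-dimensional space $E_0$.

For $\omega=x_1\wedge\dots\wedge x_i\in\tw^i\frs$, let $\omega_j$ be the product
with $x_j$ omitted, and $\omega_{jk}$ the product with $x_j$ and $x_k$ omitted.
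The Koszul complex of $E$ is $K=\tw\frs\otimes E$, with differential
\[
\pt(\omega\otimes v)=\sum_j(-1)^j\omega_j\otimes x_jv.
\]
It is the direct sum, over $p\geq0$, of the finite-dimensional complexes of
$\frh$-modules $K(p)$ with terms $K(p)_i=\tw^i\frs\otimes E_{p-i}$.

\begin{lemma}\label{koszul}
There is an integer $r\geq0$ such that $K(p)$ is exact for all $p\geq r$.
Moreover,
\begin{equation}\label{kchar}
\bar\delta\delta\ch M=\sum_{p<r}\sum_i(-1)^i\ch K(p)_i.
\end{equation}
In particular, $\bar\delta\delta\ch M$ is finite.
\end{lemma}

\begin{proof}
Lemma \ref{noether} applies to $K$ with
$h_x(\omega\otimes v)=-x\wedge\omega\otimes v$. So only finitely many $K(p)$ have
nonzero homology. By \eqref{wedge}, the left side of \eqref{kchar} equals
\[
\sum_i(-1)^i\ch(\tw^i\frs\otimes E)=\sum_{p\geq0}\sum_i(-1)^i\ch K(p)_i,
\]
where each weight occurs in only finitely many terms because $K$ is admissible.
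The exact complexes $K(p)$ contribute zero.
\end{proof}

\subsection{Truncation of the standard complex}
Let $N$ be a weight module. By \cite[Chapter I, \S2]{BW}, the extension groups
$\Ext^i_{\frg,\frh}(M,N)$ in the category of weight modules are the cohomology
groups of the standard complex $C^i=\Hom_\frh(\tw^i\frs\otimes M,N)$. For
$f\in C^{i-1}$ and $\omega=x_1\wedge\dots\wedge x_i$, its differential is
\begin{equation}\label{diff}
\begin{aligned}
(df)(\omega\otimes m)={}&\sum_j(-1)^jf(\omega_j\otimes x_jm)
-\sum_j(-1)^jx_jf(\omega_j\otimes m)\\
&+\sum_{j<k}(-1)^{j+k}f([x_j,x_k]_\frs\wedge\omega_{jk}\otimes m).
\end{aligned}
\end{equation}
Here the subscript $\frs$ denotes projection to $\frs$ along $\frh$. When the
extension groups are finite-dimensional, the \emph{Euler-Poincar\'e pairing} is
\[
\EP_{\frg,\frh}(M,N)=\sum_i(-1)^i\dim\Ext^i_{\frg,\frh}(M,N).
\]

\begin{prop}\label{epchar}
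Let $M\in\caM(\frg,\frh)$ and let $N$ be an admissible weight module. Then the
groups $\Ext^i_{\frg,\frh}(M,N)$ are finite-dimensional, and
\[
\EP_{\frg,\frh}(M,N)=[\bar\delta\delta\ch M,\ch N]_\frh.
\]
\end{prop}

\begin{proof}
Let $C_p^i$ consist of the cochains in $C^i$ that vanish on
$\tw^i\frs\otimes F_{p-i-1}$. Then $C=C_0\supseteq C_1\supseteq\cdots$ and
$\bigcap_pC_p=0$. Take $f\in C_p^{i-1}$, so that $f$ vanishes on
$\tw^{i-1}\frs\otimes F_{p-i}$. For $m\in F_{p-i}$ the last two sums in
\eqref{diff} are zero, and for $m\in F_{p-i-1}$ the first is zero as well. Hence
$C_p$ is a subcomplex, and restriction of $i$-cochains to
$\tw^i\frs\otimes F_{p-i}$ gives an injective map of complexes
\begin{equation}\label{graded}
C_p/C_{p+1}\longrightarrow\Hom_\frh(K(p),N).
\end{equation}
The functor $\Hom_\frh(\,\cdot\,,N)$ is exact on semisimple $\frh$-modules. So
\eqref{graded} is an isomorphism, and $C_p/C_{p+1}$ is exact for $p\geq r$, with
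$r$ as in Lemma \ref{koszul}.

It follows that $C_r$ is exact. Indeed, let $f\in C_r^i$ be a cocycle. By the
exactness of the quotients, we can choose $g_p\in C_p^{i-1}$ for $p=r,r+1,\dots$
in turn so that
\[
f-d(g_r+\dots+g_p)\in C_{p+1}.
\]
Each vector of $\tw^{i-1}\frs\otimes M$ is killed by almost all $g_p$, so
$g=\sum_{p\geq r}g_p$ is a well-defined element of $C_r$. Since
$g-(g_r+\dots+g_p)\in C_{p+1}$, we have $f-dg\in C_{p+1}$ for every $p\geq r$.
Thus $f=dg$.

Therefore $\Ext^*_{\frg,\frh}(M,N)$ is the cohomology of $C/C_r$. This complex is
finite-dimensional, by \eqref{graded} and the admissibility of $N$. Counting
dimensions in it gives
\[
\EP_{\frg,\frh}(M,N)=\sum_{p<r}\sum_i(-1)^i\dim\Hom_\frh(K(p)_i,N),
\]
which equals $[\bar\delta\delta\ch M,\ch N]_\frh$ by \eqref{kchar}.
\end{proof}

%
%
\section{Euler-Poincar\'e pairing and the spin index}
%
%

In this section we prove the main theorem. The case $N\in\caM(\frg,\frh)$ is
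Theorem 6.1 of Huang and Xiao \cite{HX1}.

\begin{theorem}\label{main}
Let $M\in\caM(\frg,\frh)$ and let $N$ be an admissible weight module. Then $I(M)$
is finite, the groups $\Ext^i_{\frg,\frh}(M,N)$ are finite-dimensional, and
\[
\EP_{\frg,\frh}(M,N)=[I(M),I(N)]_\frh.
\]
\end{theorem}

\subsection{Finiteness of the spin index}
To move $\bar\delta$ across the pairing in Proposition \ref{epchar}, we need to
know that $\delta\ch M$ is already finite.

\begin{lemma}\label{finite}
If $M\in\caM(\frg,\frh)$, then $I(M)$ is finite.
\end{lemma}

\begin{proof}
Let $E$ be the graded module of Section 4, and put
$q=\sum_{\alpha\in\Delta}e_\alpha e_{-\alpha}\in R$. For a weight vector
$v\in E_0$, the vectors $q^jv\in E_{2j}$ have distinct degrees and lie in a
single finite-dimensional weight space of $E$. So they vanish for large $j$.
Since $E_0$ is finite-dimensional and generates $E$, we have $q^kE=0$ for some
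$k$. Thus
\[
I(M)=\sum_{0\leq j<k}\delta\ch V_j,\qquad V_j=q^jE/q^{j+1}E.
\]
On the finitely generated $R$-module $V_j\otimes S$, the odd operator $\sigma$ is
$R$-linear and preserves weights. As the $e_\alpha$ commute on $V_j$, relation
\eqref{cliff} gives $\sigma^2=q\otimes1=0$. By \eqref{homotopy}, Lemma
\ref{noether} applies with $h_x=\gamma(x)/2$, so $\sigma$ has finite-dimensional
homology. By the Euler principle, $\delta\ch V_j$ is finite.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The finiteness assertions are contained in Lemma \ref{finite} and Proposition
\ref{epchar}. The same proposition and \eqref{adjoint}, with $A=I(M)$, give
\[
\EP_{\frg,\frh}(M,N)=[\bar\delta\,I(M),\ch N]_\frh
=[I(M),\delta\ch N]_\frh=[I(M),I(N)]_\frh.
\]
This proves the theorem.\qed

\medskip

Lemma \ref{index} turns the theorem into a statement about Dirac cohomology.

\begin{cor}
Suppose that $M,N\in\caM(\frg,\frh)$ have infinitesimal characters. Then
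\[
\EP_{\frg,\frh}(M,N)=
[\ch H_D^+(M)-\ch H_D^-(M),\ \ch H_D^+(N)-\ch H_D^-(N)]_\frh.
\]
\end{cor}

Finally, Theorem \ref{vanish} and Lemma \ref{index} show that $I(M)=0$ when $M$
is simple and not a highest weight module. We recover the last result of
\cite{HX1}.

\begin{cor}
Let $M\in\caM(\frg,\frh)$ be simple and not a highest weight module. Then
$\EP_{\frg,\frh}(M,N)=\EP_{\frg,\frh}(N,M)=0$ for every $N\in\caM(\frg,\frh)$.
\end{cor}

\end{document}
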